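# A short proof of Karigiannis's deformation theorem for G₂-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karigiannis proved that if $\varphi$ is a $G_2$-structure and $w$ is any vector field, then $\varphi+\iota_w{*\varphi}$ is again a $G_2$-structure, and he computed its metric. We prove this from the definition by a change of linear coordinates. At each point the deformation multiplies a complex volume form on $\mathbb C^3$ by $1+i|w|$, and a cube root absorbs this factor. The proof also gives a closed formula for a bundle automorphism that pulls the old structure back to the new one.

## 1. Introduction

Let $\varphi$ be a $G_2$-structure on a 7-manifold $M$. Write $g$ for its metric and $\psi=*\varphi$ for its dual 4-form. Its cross product is defined by $g(u\times v,\cdot)=\varphi(u,v,\cdot)$. The main theorem of [K] is the following.

**Theorem 1** (Karigiannis [K, Theorem 1.2.2]). *For every vector field $w$ on $M$, the form*
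$$\tilde\varphi=\varphi+\iota_w\psi$$
*is a $G_2$-structure. Its metric is*
$$\tilde g(u,v)=\frac{g(u,v)+g(w\times u,\,w\times v)}{(1+|w|^2)^{2/3}}.$$

There is no assumption on the torsion of $\varphi$, the size of $w$, or the zeros of $w$.

### Previous proofs

The original proof [K, §3.2] expands $\iota_v\tilde\varphi\wedge\iota_v\tilde\varphi\wedge\tilde\varphi$ as a cubic polynomial in $w$. It evaluates the coefficients with the identities developed in [K, §§2.2–2.4], and then computes a determinant to separate the metric from the volume form.

The shortest earlier derivation I know is that of Grigorian and Yau [GY, (5.7)–(5.13)], who follow the same plan in index notation. They derive the cubic expansion for a general deformation and show that the linear and cubic terms vanish in this case. They evaluate the quadratic term with a contraction identity for $\psi$, and then take the determinant.

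In both versions, the conclusion that $\tilde\varphi$ is a $G_2$-structure rests on a further result: a 3-form whose associated bilinear form is definite is linearly equivalent to the standard one. This step is spelled out in [G1, §§2–3].

### What is new

The proof in §3 exhibits coordinates in which $\tilde\varphi$ is the standard form. This gives both assertions of Theorem 1 at once. It removes the cubic expansion, the $G_2$ type decompositions and contraction identities, the determinant computation, and the definiteness criterion. Beyond elementary linear algebra, it uses only that $SU(2)$ and $SU(3)$ act transitively on the spheres in $\mathbb C^2$ and $\mathbb C^3$.

The proof also yields a sharper statement, which I have not found in the literature.

**Theorem 2.** *Let $C(v)=w\times v$. Using principal powers, set*
$$A=(1+|w|^2)^{-1/3}\,(I+C)^{2/3}(I-C)^{1/3}.$$
*Then $A$ is a smooth automorphism of $TM$, including at the zeros of $w$, and*
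$$\varphi+\iota_w\psi=A^*\varphi .$$

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves Theorem 2 and recovers the accompanying formulas of [K, §3.2]. Section 5 obtains the other two $G_2$ theorems announced in [K, §1.2] from the same coordinates. The $\mathrm{Spin}(7)$ results of [K] are not treated here.

### Credit for the ingredients

The normal form (1) below and the transitivity of $G_2$ on $S^6$ are classical; see [B, SW]. The latter is Lemma 3, which we prove. Karigiannis uses the expressions (1) and (3) on product manifolds to illustrate his isometric flow [K, Examples 3.3.8 and 3.3.9].

Rescaling an $SU(3)$ coframe by a complex factor is a standard ansatz for warped products; see Karigiannis–McKay–Tsui [KMT, §3]. Cube roots also occur in Grigorian's description of isometric $G_2$-structures [G2]. The observation made here is that such a rescaling, performed separately in each tangent space, accounts for the whole of Theorem 1.

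## 2. Adapted coordinates

Let $V$ be a 7-dimensional real vector space. Given real-linear coordinates $(t,z):V\to\mathbb R\oplus\mathbb C^3$, with $z_j=x_j+iy_j$, put
$$\omega=\sum_{j=1}^3dx_j\wedge dy_j,\qquad \Omega=dz_1\wedge dz_2\wedge dz_3 .$$
A 3-form $\varphi$ on $V$ is *positive* if in some such coordinates
$$\varphi=dt\wedge\omega+\operatorname{Re}\Omega. \tag{1}$$
We call these coordinates *adapted* to $\varphi$. The metric, volume form and dual 4-form of $\varphi$ are then
$$g=dt^2+|dz|^2,\qquad \mathrm{vol}=\tfrac16\,dt\wedge\omega^3,\qquad \psi=\tfrac12\omega^2-dt\wedge\operatorname{Im}\Omega. \tag{2}$$
A *$G_2$-structure* on $M$ is a smooth 3-form that is positive on every tangent space.

These are the usual definitions. Substituting $t=x^4$ and $z_j=x^j+ix^{j+4}$ gives exactly the forms in [K, (2.2) and (2.3)], with the same signs.

**Lemma 3.** *Let $\varphi$ be positive and $w\in V$. Any adapted coordinates can be changed by an element of $SO(7)$ into adapted coordinates in which $w=r\,\partial_t$, where $r=|w|$.*

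*Proof.* The action of $SU(3)$ on $z$ preserves $\omega$ and $\Omega$, and hence preserves (1). Use it to make $z(w)$ purely imaginary, so that $x_1,x_2,x_3$ vanish on $w$.

Now put $\zeta_1=t+iy_1$ and $\zeta_2=y_2+iy_3$, and regroup the seven terms of (1):
$$\begin{aligned}\varphi=dx_1\wedge dx_2\wedge dx_3&-dx_1\wedge(dt\wedge dy_1+dy_2\wedge dy_3)\\&-dx_2\wedge(dt\wedge dy_2-dy_1\wedge dy_3)\\&-dx_3\wedge(dt\wedge dy_3+dy_1\wedge dy_2).\end{aligned}\tag{3}$$
The three brackets are the Kähler form of $\mathbb C^2$ and the real and imaginary parts of $d\zeta_1\wedge d\zeta_2$. So the action of $SU(2)$ on $\zeta$, with $x$ fixed, also preserves (1). Use it to make $\zeta(w)=(r,0)$. ∎

*Remark.* It is standard that (2) does not depend on the adapted coordinates, and the lemma proves this too. Since $\iota_{\partial_t}\varphi=\omega$, the lemma gives
$$(\iota_v\varphi)^2\wedge\varphi=6\,g(v,v)\,\mathrm{vol}\qquad\text{for all }v.$$
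Two adapted systems therefore satisfy $g'\otimes\mathrm{vol}'=g\otimes\mathrm{vol}$. Hence $g'=cg$ for some $c>0$, and $\mathrm{vol}'=\pm c^{7/2}\,\mathrm{vol}$. Then $\pm c^{9/2}=1$, so $g'=g$ and $\mathrm{vol}'=\mathrm{vol}$.

## 3. Proof of Theorem 1

The form $\tilde\varphi$ is smooth, so it suffices to work in one tangent space. By Lemma 3, choose adapted coordinates with $w=r\,\partial_t$ and $r=|w|\ge 0$. By (2) we have $\iota_w\psi=-r\operatorname{Im}\Omega$, so
$$\tilde\varphi=dt\wedge\omega+\operatorname{Re}\big((1+ir)\,\Omega\big).$$

Let $\lambda$ be the principal cube root of $1+ir$, and define new coordinates
$$\tilde t=|\lambda|^{-2}\,t,\qquad \tilde z=\lambda z. \tag{4}$$
Then $\tilde\omega=|\lambda|^2\omega$ and $\tilde\Omega=(1+ir)\Omega$. Therefore
$$\tilde\varphi=d\tilde t\wedge\tilde\omega+\operatorname{Re}\tilde\Omega .$$
So $\tilde\varphi$ is positive, and the coordinates (4) are adapted to it. Since $|\lambda|^6=1+r^2$, its metric is
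$$\tilde g=|\lambda|^{-4}dt^2+|\lambda|^2|dz|^2=\frac{g+r^2|dz|^2}{(1+r^2)^{2/3}}.$$

Finally, $\iota_w\varphi=r\omega$, which says that
$$w\times(t,z)=(0,\,irz). \tag{5}$$
Thus $r^2|dz|^2=g(w\times\cdot\,,\,w\times\cdot)$, and the theorem follows. ∎

## 4. The automorphism and the accompanying formulas

Keep the notation of §3, and put $N=1+|w|^2=|\lambda|^6$.

*Proof of Theorem 2.* By (5), the eigenvalues of $I\pm C$ have real part 1. Their principal powers are therefore real invertible endomorphisms. They depend smoothly on $C$ by the Cauchy integral formula for matrix functions. So $A$ is smooth on all of $M$.

At a point, (5) gives $(I\pm C)^p(t,z)=(t,(1\pm ir)^pz)$. Hence
$$A(t,z)=|\lambda|^{-2}\,(t,\ \lambda^2\bar\lambda z)=(|\lambda|^{-2}t,\ \lambda z).$$
This is the map (4), so $A^*\varphi=\tilde\varphi$. ∎

Theorem 2 explains why the cross product appears in the metric. Since $C$ is skew,
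$$A^{\mathsf T}A=N^{-2/3}(I-C)(I+C)=N^{-2/3}(I+C^{\mathsf T}C),$$
which is the formula of Theorem 1.

**Corollary 4** ([K, §3.2]). *For $k$-forms $\alpha$ and $\beta$,*
$$\begin{aligned}
\widetilde{\mathrm{vol}}&=N^{2/3}\,\mathrm{vol},\\
\langle\alpha,\beta\rangle_{\tilde g}&=N^{-k/3}\big(\langle\alpha,\beta\rangle+\langle\iota_w\alpha,\iota_w\beta\rangle\big),\\
\tilde *\alpha&=N^{(2-k)/3}\big({*\alpha}+\iota_w(w^\flat\wedge{*\alpha})\big),\\
\tilde *\tilde\varphi&=N^{-1/3}\big(\psi-w^\flat\wedge\varphi+\tfrac12(\iota_w\varphi)^2\big).
\end{aligned}$$

*Proof.* By (2) and (4), the volume form is multiplied by $|\lambda|^{-2}|\lambda|^6=N^{2/3}$.

The degree-$k$ monomials in $dt,dx_j,dy_j$ are orthogonal for both metrics. Such a monomial has squared $\tilde g$-norm $N^{-k/3}(1+r^2)$ if it contains $dt$, and $N^{-k/3}$ otherwise. This is the second formula.

For a monomial $\alpha$, the form $\iota_w(w^\flat\wedge *\alpha)$ equals $r^2{*\alpha}$ if $\alpha$ contains $dt$, and is zero otherwise. So the third formula follows from the first two.

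Lastly, (2) in the coordinates (4) gives
$$\tilde *\tilde\varphi=\tfrac12|\lambda|^4\omega^2-|\lambda|^{-2}dt\wedge\operatorname{Im}\big((1+ir)\Omega\big)
=N^{-1/3}\big(\psi-r\,dt\wedge\operatorname{Re}\Omega+\tfrac12r^2\omega^2\big).$$
Here $r\,dt\wedge\operatorname{Re}\Omega=w^\flat\wedge\varphi$ and $r\omega=\iota_w\varphi$. ∎

Substituting the last formula into $d\tilde\varphi=0$ and $d\tilde *\tilde\varphi=0$ gives Karigiannis's system of equations on $w$ for $\tilde\varphi$ to be torsion-free.

## 5. The flow and the conformal change

We use three identities, each obtained by expanding in monomials:
$$*\operatorname{Im}\Omega=dt\wedge\operatorname{Re}\Omega,\qquad \omega\wedge\Omega=0,\qquad \operatorname{Im}\Omega\wedge\operatorname{Re}\Omega=-4\,{*dt}. \tag{6}$$

**Proposition 5** ([K, Theorem 1.2.3]). *The flow $\partial_s\varphi_s=\iota_w{*_s\varphi_s}$ with $\varphi_0=\varphi$ has the unique solution*
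$$\varphi_s=\varphi+\frac{1-\cos(|w|s)}{|w|^2}\,\iota_w{*(\iota_w\psi)}+\frac{\sin(|w|s)}{|w|}\,\iota_w\psi,\qquad s\in\mathbb R.$$
*Every $\varphi_s$ has metric $g$. At a point where $w\neq0$, the solution traces a circle with period $2\pi/|w|$, and this circle depends only on $\pm w/|w|$.*

*Proof.* The two coefficients extend to entire functions of $|w|^2$, so the formula defines a smooth form. In the coordinates of Lemma 3 we have $\iota_w\psi=-r\operatorname{Im}\Omega$, and (6) gives $\iota_w{*(\iota_w\psi)}=-r^2\operatorname{Re}\Omega$. The formula therefore reads
$$\varphi_s=dt\wedge\omega+\operatorname{Re}(e^{irs}\Omega).$$
The coordinates $(t,e^{irs/3}z)$ are adapted to this form. So its metric is $g$, and (2) gives
$$\iota_w{*_s\varphi_s}=-r\operatorname{Im}(e^{irs}\Omega)=\partial_s\varphi_s .$$
For $r\ne0$ the path is a circle of period $2\pi/r$. Replacing $w$ by $cw$ replaces $s$ by $cs$.

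For uniqueness we use the standard fact that the positive forms are an open subset of $\Lambda^3V^*$, on which the dual 4-form depends smoothly on the 3-form (see [B]). At each point the flow is thus a smooth ordinary differential equation. ∎

**Proposition 6** ([K, Theorem 1.2.1]). *Let $\theta=*(*d\varphi\wedge\varphi)$, and let $f$ be a nowhere vanishing smooth function. The corresponding 1-form of $f^3\varphi$ is $\theta-12\,d\log|f|$.*

*Proof.* At each point the coordinates $(ft,fz)$ are adapted to $f^3\varphi$. So the new Hodge star on $k$-forms is $f^{7-2k}*$, and the new 1-form is
$$f^{-3}*\big({*d(f^3\varphi)}\wedge\varphi\big)=\theta+3f^{-1}*\big({*(df\wedge\varphi)}\wedge\varphi\big).$$
Apply Lemma 3 to the gradient of $f$, so that $df=r\,dt$ at the point. By (6) and $*^2=1$, we have $*(df\wedge\varphi)=r\operatorname{Im}\Omega$ and $*(r\operatorname{Im}\Omega\wedge\varphi)=-4\,df$. The last term is therefore $-12\,df/f$. ∎

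## References

Numbering of results and equations refers to the arXiv versions.

**[B]** R. L. Bryant, *Metrics with exceptional holonomy*, Ann. of Math. (2) **126** (1987), 525–576.

**[G1]** S. Grigorian, *$G_2$-structure deformations and warped products*, arXiv:1110.4594.

**[G2]** S. Grigorian, *$G_2$-structures and octonion bundles*, Adv. Math. **308** (2017), 142–207; arXiv:1510.04226.

**[GY]** S. Grigorian and S.-T. Yau, *Local geometry of the $G_2$ moduli space*, Comm. Math. Phys. **287** (2009), 459–488; arXiv:0802.0723.

**[K]** S. Karigiannis, *Deformations of $G_2$ and $\mathrm{Spin}(7)$ structures on manifolds*, arXiv:math/0301218; published in Canad. J. Math. **57** (2005), 1012–1055.

**[KMT]** S. Karigiannis, B. McKay and M.-P. Tsui, *Soliton solutions for the Laplacian coflow of some $G_2$-structures with symmetry*, Differential Geom. Appl. **30** (2012), 318–333; arXiv:1108.2192.

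**[SW]** D. A. Salamon and T. Walpuski, *Notes on the octonions*, arXiv:1005.2820.
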